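\documentclass[a4paper]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{lma}{Lemma}[section]
\newtheorem{thm}[lma]{Theorem}
\theoremstyle{definition}
\newtheorem{dfn}[lma]{Definition}
\newtheorem{rmk}[lma]{Remark}

\newcounter{intro}
\renewcommand{\theintro}{\Alph{intro}}
\newtheorem{exaIntro}[intro]{Example}
\theoremstyle{plain}
\newtheorem{thmIntro}[intro]{Theorem}

\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
\newcommand{\sa}{\mathrm{sa}}
\newcommand{\ca}{$C^*$-algebra}

\title{Cyclic vectors and generators of AF-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 46L05; Secondary 47A16}

\begin{document}

\begin{abstract}
We give a short proof of Thiel's theorem that locally finite-dimensional
\ca{s} have generator rank at most one, and that a generic element of a
separable AF-algebra is a generator.

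We replace generation by a stronger condition that is easier to check: for a
generic pair $(a,b)$ of self-adjoint elements in a separable AF-algebra, $b$ is
a cyclic vector of the linear operator $y\mapsto ay+iya$. The proof consists of
one Vandermonde determinant and Baire's theorem.
\end{abstract}

\maketitle

\section{Introduction}

Which \ca{s} can be generated by one element, or equivalently by two
self-adjoint elements? Finite-dimensional \ca{s} can, but single generation may
be lost in an inductive limit. To deal with this, Thiel \cite{Thi21} introduced
the generator rank $\gr(A)$, which measures how long self-adjoint tuples must be
for the generating ones to be dense; see Definition~\ref{dfn:gr}. The main
result of his paper is the following \cite[Theorem~7.3]{Thi21}.

\begin{thmIntro}[\ref{thm:main}]
\label{thmA}
If $A$ is a locally finite-dimensional \ca, then $\gr(A)\leq 1$. If $A$ is a
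separable AF-algebra, then its generators form a dense $G_\delta$-subset of $A$.
In particular, $A$ then has a single generator.
\end{thmIntro}

We prove this theorem by turning it into a linear problem. For a self-adjoint
element $a\in A$, consider the operator
\[
T_a\colon A\to A, \qquad T_a y:=ay+iya.
\]
The orbit $b,\,T_ab,\,T_a^2b,\ldots$ of a second self-adjoint element $b$ lies in
$C^*(a,b)$. Hence $a+ib$ generates $A$ whenever $b$ is \emph{cyclic} for $T_a$,
meaning that this orbit spans a dense subspace. The factor $i$ lets the
eigenvalues of $T_a$ record both the row and the column of a matrix entry.

\begin{exaIntro}
Let $a=\diag(0,1)\in M_2$. The matrix units $e_{11},e_{12},e_{21},e_{22}$ are
eigenvectors of $T_a$ with the distinct eigenvalues $0,\ i,\ 1,\ 1+i$. So $b$ is
cyclic exactly when none of its four entries is zero.
\end{exaIntro}

The same happens in every finite-dimensional \ca, and Baire's theorem then gives:

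\begin{thmIntro}[\ref{thm:cyclic}]
\label{thmC}
Let $A$ be a separable AF-algebra. The pairs $(a,b)$ for which $b$ is cyclic
for $T_a$ form a dense $G_\delta$-subset of $A_\sa^2$.
\end{thmIntro}

Thus, generically, the words $a^jba^k$, which contain $b$ only once, already
span a dense subspace. This property is strictly stronger than having generator
rank at most one; see Remark~\ref{rmk:stronger}.

The proof of Theorem~\ref{thmA} in \cite{Thi21} treats matrix algebras by
functional calculus (Lemma~7.2), treats direct sums by a separate argument that
separates spectra (Lemma~7.1), and then applies the general theory of the
generator rank (Theorem~6.3 and Remark~3.7). That theory rests on an estimate for
ideals (Proposition~2.7), on the dimension theory of products of compact spaces
(Section~5), and on an iterative construction of generators (Proposition~2.8).
For AF-algebras the first two of these can be circumvented, but one is still left
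with separate arguments for matrix algebras, for direct sums, and for limits. In
the proof below, a single determinant handles all matrix summands at once. It
needs no functional calculus, no recovery of the unit or of central projections,
and no permanence properties. The only facts we use are the structure of
finite-dimensional \ca{s}, Vandermonde's determinant, and Baire's theorem. We do
not reprove the other results of \cite{Thi21}.

Several ingredients have earlier sources. The perturbation in
Lemma~\ref{lma:fd}, which makes the eigenvalues of $a$ distinct and the entries
of $b$ nonzero, is used in \cite[Lemma~7.2]{Thi21}. It goes back at least to the
proof by Radjavi and Rosenthal \cite{RadRos69} of Halmos's theorem \cite{Hal68}
that irreducible operators are dense. Another route to the density of generators
in finite dimensions, through the Zariski topology, is recorded by Chirvasitu
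\cite[Theorem~2.1, Corollary~2.3]{Chi25}. Our passage to the limit is a Baire
category version of \cite[Propositions~2.3 and~2.8, Lemma~3.3]{Thi21}; Thiel
attributes the idea of Proposition~2.8 to joint work with Strung, Tikuisis,
Orovitz and White. Cyclic vectors for the left and right actions of an abelian
subalgebra are familiar from $\mathrm{II}_1$ factors \cite{Pop85,GePop98}, and
bimodule generators of corners are used in \cite{EllLiNiu26}. To our knowledge,
the use of the single operator $T_a$ and Theorem~\ref{thmC} are new.

Later work establishes the density of generators for separable
$\mathcal{Z}$-stable algebras of real rank zero \cite{Thi22}, for simple separable
tracially AF algebras \cite{BouCasCur26}, and for a class of pure algebras of real
rank zero \cite{EllLiNiu26}. Explicit generators for simple unital AH-algebras
with diagonal maps are constructed in \cite{LiNiuRuz26}. Each of these results has
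a hypothesis that excludes some AF-algebras.

\subsection*{Notation}

We write $A_\sa$ for the real Banach space of self-adjoint elements of a
\ca~$A$, and $A_\sa^2$ for $A_\sa\times A_\sa$. We put $\widetilde{A}=A$ if $A$
is unital, and otherwise $\widetilde{A}=A+\mathbb{C}1$ is the unitization. No
unit is adjoined when forming the sub-\ca{} $C^*(a,b)$ generated by $a$ and $b$.
The algebra of complex $d\times d$ matrices is $M_d$, and its matrix units are
$e_{jk}$.

\section{Cyclic vectors in finite-dimensional
\texorpdfstring{$C^*$-algebras}{C*-algebras}}

This section contains the one computation of the paper; see Lemma~\ref{lma:fd}.

\begin{dfn}
Let $A$ be a \ca{} and $a,b\in A_\sa$. With $T_ay:=ay+iya$, set
\[
Z(a,b):=\overline{\operatorname{span}}\,\big\{T_a^nb : n\geq 0\big\}.
\]
\end{dfn}

Since $T_a$ maps $C^*(a,b)$ into itself, we have
\begin{equation}
\label{eq:incl}
Z(a,b)\subseteq C^*(a,b)=C^*(a+ib).
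\end{equation}
The space $Z(a,b)$ is the same whether it is computed in $A$ or in a sub-\ca{}
containing $a$ and $b$.

\begin{lma}
\label{lma:fd}
Let $F$ be a finite-dimensional \ca. Then the pairs $(a,b)$ with $Z(a,b)=F$ are
dense in $F_\sa^2$.
\end{lma}

\begin{proof}
Let $a,b\in F_\sa$. Identify $F$ with an algebra
$M_{d_1}\oplus\dots\oplus M_{d_r}\subseteq M_d$ of block-diagonal matrices,
choosing the basis in each block so that $a=\diag(\lambda_1,\ldots,\lambda_d)$.
The matrix units that lie in $F$ form a basis of $F$, and all sums below run over
these. Write $b=\sum\beta_{jk}e_{jk}$. After adding $t\diag(1,\ldots,d)$ to $a$ and
$t\sum e_{jk}$ to $b$, for a suitable arbitrarily small $t>0$, we may assume that
the real numbers $\lambda_j$ are distinct and that every $\beta_{jk}$ is nonzero.

We have $T_ae_{jk}=(\lambda_j+i\lambda_k)e_{jk}$, and so
\[
T_a^nb=\sum(\lambda_j+i\lambda_k)^n\,\beta_{jk}e_{jk} \qquad (n\geq 0).
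\]
Thus, in the basis $(\beta_{jk}e_{jk})$ of $F$, the coordinates of the vectors
$T_a^nb$ with $0\leq n<\dim F$ form a Vandermonde matrix. Its nodes
$\lambda_j+i\lambda_k$ are distinct, so it is invertible. Hence these vectors
span $F$.
\end{proof}

\section{Generators of AF-algebras}

We now pass from finite-dimensional algebras to their limits, and then read off
Thiel's theorem; see Theorems~\ref{thm:cyclic} and~\ref{thm:main}.

A \ca{} is \emph{locally finite-dimensional} if any finitely many of its elements
can be approximated arbitrarily well by elements of one finite-dimensional
sub-\ca. This holds for AF-algebras, the inductive limits of finite-dimensional
\ca{s}.

\begin{thm}
\label{thm:cyclic}
Let $A$ be a locally finite-dimensional \ca, and let $S\subseteq A$ be countable.
Then the pairs $(a,b)$ with $S\subseteq Z(a,b)$ form a dense $G_\delta$-subset of
$A_\sa^2$. In particular, if $A$ is separable, then so do the pairs with
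$Z(a,b)=A$.
\end{thm}

\begin{proof}
For $c\in A$ and $\varepsilon>0$, set
\[
U(c,\varepsilon):=\big\{(a,b)\in A_\sa^2 :
\|c-p(T_a)b\|<\varepsilon \text{ for some polynomial } p\big\}.
\]
This set is open, because $p(T_a)b$ depends continuously on $(a,b)$.

To see that it is dense, let $a,b\in A_\sa$ and $0<\delta<\varepsilon$. Choose a
finite-dimensional sub-\ca{} $F\subseteq A$ and $a',b',c'\in F$ at distance less
than $\delta$ from $a,b,c$, respectively. Taking real parts, we may assume that
$a'$ and $b'$ are self-adjoint. By Lemma~\ref{lma:fd}, we may also assume that
$Z(a',b')=F$. Then $c'=p(T_{a'})b'$ for some polynomial $p$, and so
$(a',b')\in U(c,\varepsilon)$.

The set in the statement is the intersection of the countably many dense open
sets $U(c,1/m)$ with $c\in S$ and $m\geq 1$, so Baire's theorem applies. If $A$
is separable, take $S$ dense in $A$.
\end{proof}

\begin{dfn}[{\cite[Definitions~2.1 and~3.1]{Thi21}}]
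\label{dfn:gr}
The \emph{generator rank} $\gr(A)$ of a \ca{} $A$ is the least $n\geq 0$ with the
following property, or $\infty$ if there is none: for each $c\in\widetilde{A}$ and
$\varepsilon>0$, the tuples $(b_0,\ldots,b_n)$ with
$\dist(c,C^*(b_0,\ldots,b_n))<\varepsilon$ are dense in
$(\widetilde{A}_\sa)^{n+1}$.
\end{dfn}

\begin{thm}
\label{thm:main}
Let $A$ be a locally finite-dimensional \ca. Then $\gr(A)\leq 1$.

If $A$ is also separable, for instance a separable AF-algebra, then
$\{x\in A: C^*(x)=A\}$ is a dense $G_\delta$-subset of $A$. In particular, $A$
then has a single generator.
\end{thm}

\begin{proof}
If $F\subseteq A$ is a finite-dimensional sub-\ca, then so is
$F+\mathbb{C}1\subseteq\widetilde{A}$. Hence $\widetilde{A}$ is locally
finite-dimensional. Given $c\in\widetilde{A}$, Theorem~\ref{thm:cyclic} for
$\widetilde{A}$ and $S=\{c\}$, together with \eqref{eq:incl}, shows that
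$c\in C^*(a,b)$ for a dense set of self-adjoint pairs $(a,b)$. Thus
$\gr(A)\leq 1$.

Now let $A$ be separable. The map $(a,b)\mapsto a+ib$ is a homeomorphism from
$A_\sa^2$ onto $A$. By Theorem~\ref{thm:cyclic} for $A$ itself and
\eqref{eq:incl}, the set of generators contains a dense $G_\delta$-set. It is
itself a $G_\delta$-set, being the intersection of the sets
$\{x:\dist(c,C^*(x))<1/m\}$ over $m\geq 1$ and $c$ in a countable dense subset of
$A$. These sets are open because polynomials in $x$ and $x^*$ depend continuously
on $x$.
\end{proof}

\begin{rmk}
\label{rmk:stronger}
Generator rank one does not imply the conclusion of Theorem~\ref{thmC}. The
algebra $B=C([0,1]^2,M_3)$ has generator rank one \cite[Remark~3.11]{Thi21}, yet
$Z(a,b)\neq B$ for all $a,b\in B_\sa$.

Indeed, the least eigenvalue of $a(s)$ is a continuous real function of
$s\in[0,1]^2$, so it takes the same value $\lambda$ at two points $s_1\neq s_2$.
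Choose unit vectors $\xi_m$ with $a(s_m)\xi_m=\lambda\xi_m$ for $m=1,2$. The
functionals $\varphi_m(y):=\langle y(s_m)\xi_m,\xi_m\rangle$ are linearly
independent and satisfy $\varphi_m\circ T_a=(1+i)\lambda\varphi_m$. Some nonzero
linear combination of them vanishes at $b$, and therefore on all of $Z(a,b)$.
\end{rmk}

\end{document}
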